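\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Halving lines and the long-time resolution of $N$-solitons\\
in three nonlocal nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The long-time behavior of $N$-solitons in the reverse-space, reverse-time and
reverse-space-time nonlinear Schr\"odinger equations is determined for all $N$
and all configurations of distinct eigenvalues. Each eigenvalue $\zeta$ is
represented by the planar point $(\Im\zeta,\Im\zeta^2)$. It is proved that the
solution resolves, with exponentially small error, into one explicit wave for
each halving line of these $2N$ points. When every halving line contains just
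two points, exactly $N$ waves are fundamental solitons of the underlying
coupled system. The others pair two eigenvalues from the same half plane and
always collapse, at an explicit rate. The largest possible number of waves
equals the maximum number of halving lines of $2N$ planar points for the
reverse-space-time equation, and is within a constant factor of it for the
other two. In all three equations, therefore, an $N$-soliton can split into
$Ne^{c\sqrt{\ln N}}$ or more waves, and it always splits into $O(N^{4/3})$.
\end{abstract}

\section{Introduction}

A generic $N$-soliton of the focusing nonlinear Schr\"odinger (NLS) equation
separates at large times into $N$ fundamental solitons \cite{ZS}. When
velocities coincide, some of them stay bound together, and fewer waves emerge
\cite{LBS}. This article concerns the corresponding question for the
reverse-space, reverse-time and reverse-space-time NLS equations of Ablowitz
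and Musslimani \cite{AM13,AM17},
\begin{align}
iq_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\,q^*(-x,t)&=0, \label{RS}\\
iq_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\,q(x,-t)&=0, \label{RT}\\
iq_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\,q(-x,-t)&=0, \label{RST}
\end{align}
where $q^*$ is the complex conjugate of $q$. They arise from the coupled system
\begin{equation}\label{qr}
iq_t+q_{xx}-2q^2r=0,\qquad ir_t-r_{xx}+2r^2q=0
\end{equation}
on setting $r(x,t)$ equal to $-q^*(-x,t)$, $-q(x,-t)$ and $-q(-x,-t)$
respectively. In each case the self-induced potential $\rho=-qr$ takes the
place of $|q|^2$.

Yang \cite{Yang} derived general $N$-solitons for all three equations and found
the symmetries of their scattering data. He then examined their dynamics for
$N=1$ by formulas and for $N=2$ by graphs. Those examples showed repeated
collapse, a reverse-space two-soliton with three waves, and a moving
reverse-time two-soliton whose eigenvalues belong to two stationary solitons.
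He concluded that multi-solitons often fail to be superpositions of fundamental
ones, with the reverse-space-time two-soliton as an exception.

Later work has taken several directions. Feng, Luo, Ablowitz and Musslimani
\cite{FLAM} gave Gramian and double Wronskian formulas for Eq.~(\ref{RS}).
Yang and Chen \cite{YC} constructed high-order solitons of all three equations.
Tang, Hu and Ling \cite{THL} found bounded multi-solitons of Eq.~(\ref{RT}) and
decomposed them asymptotically into single solitons. For the Cauchy problem of
Eq.~(\ref{RS}), long-time asymptotics have been obtained under assumptions on
the scattering data \cite{RS19,LYF}, and solutions near multi-solitons have
been continued beyond blow-up \cite{RS23}.

To our knowledge, three questions about general $N$-solitons have remained
open. First, into which waves does the solution separate? Second, how many
waves can there be? Third, where and how often does the solution collapse?

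In this article, we show that the answers are governed by the \emph{halving
lines} of a planar point set formed from the eigenvalues. We prove a resolution
formula with one explicit wave for each halving line, with no assumption of
general position or boundedness. We then prove that finding the largest number
of waves is the same problem as finding the largest number of halving lines, a
classical problem of discrete geometry \cite{Lovasz,ELSS}. In particular, this
number grows faster than every constant multiple of $N$ in all three equations.
We also locate the late collapses on each wave that carries two eigenvalues.

Our asymptotic method is the comparison of dominant exponentials in a tau
function, which is well established for Kadomtsev--Petviashvili line solitons
\cite{BC,KW}. The new ingredients are the correspondence with halving lines and
the realization of many such lines under each nonlocal symmetry.

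\section{Tau functions for the coupled Schr\"odinger equations}

We begin with the $N$-solitons of the system (\ref{qr}) in the form used in
\cite{Yang}. Take eigenvalues $\zeta_1,\dots,\zeta_N$ in the upper half plane
and $\bar\zeta_1,\dots,\bar\zeta_N$ in the lower half plane. The bar is only a
label. With $\Lambda=\mathrm{diag}(1,-1)$, put
\[
v_k=e^{-i(\zeta_kx+2\zeta_k^2t)\Lambda}[a_k,b_k]^T,\qquad
\bar v_k=[\bar a_k,\bar b_k]\,e^{i(\bar\zeta_kx+2\bar\zeta_k^2t)\Lambda},
\qquad M_{jk}=\frac{\bar v_jv_k}{\bar\zeta_j-\zeta_k}.
\]
The $N$-soliton is
\begin{equation}\label{Nsol}
q=2i\Big(\sum_{j,k=1}^Nv_j(M^{-1})_{jk}\bar v_k\Big)_{12},\qquad
r=-2i\Big(\sum_{j,k=1}^Nv_j(M^{-1})_{jk}\bar v_k\Big)_{21}.
\end{equation}
Throughout, the $2N$ eigenvalues are distinct and the constants
$a_k,b_k,\bar a_k,\bar b_k$ are nonzero. As in \cite{Yang}, the solution is
defined by (\ref{Nsol}) wherever $\det M\ne0$, and so continues past its
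singularities.

The formula solves a nonlocal equation when its data obey the symmetry
relations in Theorems 1--3 of \cite{Yang}. The conditions on the set of
eigenvalues are:
\begin{itemize}
\item for Eq.~(\ref{RS}), invariance under $\zeta\mapsto-\zeta^*$;
\item for Eq.~(\ref{RT}), invariance under $\zeta\mapsto-\zeta$;
\item for Eq.~(\ref{RST}), no condition.
\end{itemize}
The accompanying conditions on the constants can always be met, for example by
$a_k=b_k=\bar a_k=\bar b_k=1$.

It is convenient to treat all $2N$ eigenvalues alike. Set
\[
z_k=\zeta_k,\quad z_{N+k}=\bar\zeta_k,\quad
c_k=\frac{a_k}{b_k},\quad c_{N+k}=-\frac{\bar b_k}{\bar a_k},\qquad
w_j=c_je^{-2iz_jx-4iz_j^2t}.
\]
For data $(z_j,w_j)$ indexed by any finite set $S$, define
\begin{equation}\label{tau}
\mu_j=\frac{w_j}{\prod_{l\in S\setminus\{j\}}(z_j-z_l)},\qquad
T_I=\prod_{\substack{j,l\in I\\ j<l}}(z_j-z_l)^2\prod_{j\in I}\mu_j,\qquad
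\tau_n=\sum_{\substack{I\subset S\\ |I|=n}}T_I,
\end{equation}
with $\tau_0=1$. We write $\sigma_n=\sum_{|I|=n}|T_I|$. Unless another set is
indicated, $S=\{1,\dots,2N\}$. The following lemma is a Hankel form of the
known double Wronskian representation (compare \cite{FLAM}). We prove it to fix
the constants.

\begin{lemma}\label{L1}
The functions $\det M$ and $\tau_N$ have the same zeros, and
\begin{equation}\label{qtau}
q=-2i\,\frac{\tau_{N+1}}{\tau_N},\qquad r=2i\,\frac{\tau_{N-1}}{\tau_N},\qquad
\rho=-4\,\frac{\tau_{N+1}\tau_{N-1}}{\tau_N^2}.
\end{equation}
\end{lemma}

\noindent\textbf{Proof.}
Rescaling the vectors changes neither (\ref{Nsol}) nor the zeros of $\det M$.
We may thus take $v_k=[w_k,1]^T$ and $\bar v_k=[1,-w_{N+k}]$. Then $M=-K$, where
\[
K_{jk}=\frac{w_{N+j}-w_k}{z_{N+j}-z_k},\qquad
q=2i\sum_{j,k}w_j(K^{-1})_{jk}w_{N+k},\qquad r=2i\sum_{j,k}(K^{-1})_{jk}.
\]
For a polynomial $f$, let $\langle f\rangle=\sum_j\mu_jf(z_j)$. The
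Cauchy--Binet formula gives
$\tau_n=\det(\langle z^{j+l}\rangle)_{j,l=0}^{n-1}$. Let
$P(z)=\prod_k(z-\zeta_k)$ and $\bar P(z)=\prod_k(z-\bar\zeta_k)$. Then
\[
K_{jk}=\Big\langle\frac{\bar P(z)}{z-\bar\zeta_j}\,
\frac{P(z)}{z-\zeta_k}\Big\rangle,
\]
since only the nodes $\bar\zeta_j$ and $\zeta_k$ contribute. Each of the two
factors runs through a basis of the polynomials of degree less than $N$. Hence
$\det K$ is a nonzero constant times $\tau_N$.

Suppose that polynomials $A,B$ satisfy $B(z_j)=w_jA(z_j)$ for all $j\le 2N$. By
Lagrange interpolation, $\langle z^sA\rangle$ is the coefficient of $z^{2N-1}$
in $z^sB$, provided $s+\deg B\le 2N-1$. We use this twice, at a point where
$\tau_N\ne0$.

First let $y=K^{-1}[w_{N+1},\dots,w_{2N}]^T$ and
\[
A=P\Big(1-\sum_k\frac{y_k}{z-z_k}\Big),\qquad B=-P\sum_k\frac{w_ky_k}{z-z_k}.
\]
The conditions $B(z_j)=w_jA(z_j)$ are automatic for $j\le N$, and for $j>N$
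they are the equations defining $y$. So $\langle z^sA\rangle=0$ for $s<N$, and
$\langle z^NA\rangle=-\sum_kw_ky_k=-q/(2i)$. Since $A$ is monic of degree $N$,
a column operation in the Hankel determinant gives
$\tau_{N+1}=\tau_N\langle z^NA\rangle$. This is the formula for $q$.

Next let $y=K^{-1}[1,\dots,1]^T$ and
\[
A=P\sum_k\frac{y_k}{z-z_k},\qquad B=P\Big(1+\sum_k\frac{w_ky_k}{z-z_k}\Big).
\]
The same conditions hold, so $\langle z^sA\rangle=\delta_{s,N-1}$ for $s<N$. By
Cramer's rule, the coefficient of $z^{N-1}$ in $A$ is $\tau_{N-1}/\tau_N$. This
coefficient is also $\sum_ky_k=r/(2i)$. $\Box$

\section{Resolution of $N$-solitons along halving lines}

We introduce the geometry and the limiting waves, state three theorems, and
then prove them.

Assign to each eigenvalue the point
\begin{equation}\label{points}
p_j=(\eta_j,\kappa_j)=(\Im z_j,\ \Im z_j^2).
\end{equation}
This is a bijection from $\mathbb C\setminus\mathbb R$ onto $\{\eta\ne0\}$,
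with inverse $z=\kappa/(2\eta)+i\eta$. The $2N$ points are distinct, and $N$ of
them lie on each side of the vertical axis $\eta=0$.

A line is a \emph{halving line} if each of its open sides contains at most
$N-1$ of the points. It then passes through at least two points, and we call it
\emph{simple} if it passes through exactly two. When no three points are
collinear, this is the usual notion. Let $h_N$ be the maximum number of halving
lines over all sets of $2N$ planar points with no three collinear.

No two halving lines are parallel. Also, no halving line of the points
(\ref{points}) is vertical, because a vertical line has at least $N$ of them on
one open side. Each halving line thus has an equation
\[
L:\quad 2V_L\,\eta+4\kappa=\beta_L,
\]
and the numbers $V_L$ are distinct. Let $S_L$, $U_L^+$ and $U_L^-$ be the
indices of the points on, above and below $L$. Put
\begin{equation}\label{shift}
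n_L^\pm=N-|U_L^\pm|,\qquad
R_L(z)=\frac{\prod_{l\in U_L^+}(z-z_l)}{\prod_{l\in U_L^-}(z-z_l)},\qquad
w_j^\pm=R_L(z_j)^{\pm1}w_j\quad(j\in S_L).
\end{equation}
The integers $n_L^\pm$ are positive and add up to $|S_L|$.

The sign $\pm$ will always be the sign of $t$. For a given sign, write
$n=n_L^\pm$, and let $\mu_j^L,T_I^L,\tau_k^L,\sigma_k^L$ be formed as in
(\ref{tau}) from the data $(z_j,w_j^\pm)$, $j\in S_L$. The \emph{wave of $L$}
is
\begin{equation}\label{wave}
q_L^\pm=-2i\,\frac{\tau_{n+1}^L}{\tau_n^L},\qquad
\rho_L^\pm=-4\,\frac{\tau_{n+1}^L\tau_{n-1}^L}{(\tau_n^L)^2}.
\end{equation}
It may be singular. The cancellation in its denominator is measured by
$d_L^\pm=|\tau_n^L|/\sigma_n^L\in[0,1]$.

If $L$ is simple, write $S_L=\{j,l\}$ with $\eta_j>\eta_l$. Then $n=1$, and
\begin{equation}\label{simple}
q_L^\pm=\frac{2i(z_j-z_l)\,w_l^\pm}{1-e^{\Phi}},\qquad
\rho_L^\pm=\frac{(z_j-z_l)^2}{\sinh^2(\Phi/2)},\qquad
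e^\Phi=\frac{w_l^\pm}{w_j^\pm}.
\end{equation}
Here, with a constant $\Phi_0^\pm$,
\begin{equation}\label{gamma}
\Phi=2i(z_j-z_l)(x-V_Lt)+i\gamma_Lt+\Phi_0^\pm,\qquad
\gamma_L=-4|z_j-z_l|^2\,\frac{\eta_j+\eta_l}{\eta_j-\eta_l}.
\end{equation}
Indeed, the coefficient $\gamma_L=2(z_j-z_l)[V_L+2(z_j+z_l)]$ is real because
$p_j,p_l\in L$. Taking the imaginary part of $\gamma_L/(z_j-z_l)$ gives the
stated value.

We call a simple line and its wave \emph{ordinary} if $\eta_j>0>\eta_l$. Then
(\ref{simple}) is a fundamental soliton of the system (\ref{qr}), with velocity
$V_L$ and amplitude factor $e^{\beta_Lt}$. Otherwise we call them
\emph{anomalous}. For an anomalous wave, $\rho_L^\pm$ is still localized, but
$q_L^\pm$ grows exponentially on one side.

Lastly, we define the number of waves directly from the solution. A real number
$V$ is a \emph{wave velocity} at $t=\pm\infty$ if, for some fixed $y$, the
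function $\rho(Vt+y,t)$ does not tend to zero as $t\to\pm\infty$.

\begin{theorem}\label{T1}
For every $N$-soliton (\ref{Nsol}) there are positive constants
$C,Y,\delta,\varepsilon,t_0$ such that the following hold for $\pm t\ge t_0$.
\begin{enumerate}
\item If $|x-V_Lt|\ge Y$, then $d_L^\pm\ge1/2$ and
$|\rho_L^\pm|\le Ce^{-\varepsilon|x-V_Lt|}$. The solution is nonsingular
outside the strips $|x-V_Lt|<Y$.
\item At every $x\in\mathbb R$ where all $d_L^\pm\ge e^{-\varepsilon|t|}$,
\begin{equation}\label{res}
\Big|\rho-\sum_{L}\rho_L^\pm\Big|\le Ce^{-\varepsilon|t|},
\end{equation}
where the sum runs over all halving lines. If also $|x-V_Lt|\le\delta|t|$, then
\begin{equation}\label{resq}
|q-q_L^\pm|\le Ce^{-\varepsilon|t|}\,\sigma_{n+1}^L/|\tau_n^L|.
\end{equation}
For a simple line, this says $q=q_L^\pm\,[1+O(e^{-\varepsilon|t|})]$.
\item The wave velocities, at both $t=+\infty$ and $t=-\infty$, are exactly the
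numbers $V_L$. Their number $W$ is the number of halving lines of the points
(\ref{points}).
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
The number of waves has the following properties.
\begin{enumerate}
\item If all halving lines are simple, then exactly $N$ waves are ordinary, and
the other $W-N$ are anomalous.
\item For the reverse-space-time equation (\ref{RST}), the maximum of $W$ over
all $N$-solitons is $h_N$. Every integer from $N$ to $h_N$ is attained on a
nonempty open set of eigenvalues.
\item For each of the equations (\ref{RS}) and (\ref{RT}), the maximum of $W$
over all $N$-solitons lies between $h_N/32$ and $h_N$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
Let $L$ be a simple halving line, and consider the sector
$|x-V_Lt|\le\delta|t|$ for large $\pm t$.
\begin{enumerate}
\item Suppose $\gamma_L\ne0$, as is always the case for an anomalous line. Then
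$q$ has exactly one singular point within $O(e^{-\varepsilon|t|})$ of each
point where $\Phi\in2\pi i\mathbb Z$, and no others. The latter points form an
arithmetic progression with time step $2\pi/|\gamma_L|$. Near each singular
point, $|q|$ is comparable to the inverse distance to it in the $(x,t)$ plane.
\item If $\gamma_L=0$ and $q_L^\pm$ is nonsingular, then $q$ is nonsingular.
\end{enumerate}
If every halving line is of one of these two types and $t_0$ is large, then the
number of collapses with $t_0\le\pm t\le T$ is
\begin{equation}\label{rate}
\frac{T}{2\pi}\sum_L|\gamma_L|+O(1),\qquad T\to\infty.
\end{equation}
\end{theorem}

For comparison, in the local NLS equation $\bar\zeta_k=\zeta_k^*$, so the
points (\ref{points}) are symmetric about the origin. The halving lines are
then exactly the lines joining $p_k$ to $-p_k$. Theorem~\ref{T1} reduces to the
classical separation into at most $N$ waves, with velocities $-4\Re\zeta_k$
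\cite{ZS,LBS}.

Without this central symmetry there can be many more halving lines. The values
of $h_1,\dots,h_7$ are $1,3,6,9,13,18,22$ (see \cite{AAHSW,AGOR}). T\'oth
\cite{Toth} proved that $h_N\ge Ne^{c\sqrt{\ln N}}$ for some $c>0$ and all
large $N$, and Dey \cite{Dey} proved that $h_N=O(N^{4/3})$. Hence
Theorem~\ref{T2} gives, for each of the three nonlocal equations and all large
$N$,
\begin{equation}\label{bounds}
Ne^{c'\sqrt{\ln N}}\le\max W\le C'N^{4/3},
\end{equation}
with absolute constants $c',C'>0$. A recent preprint \cite{OAI} lowers the
exponent $4/3$ in Dey's bound by an unspecified positive amount. Any such
improvement carries over to (\ref{bounds}).

The proofs use an elementary estimate for the sums (\ref{tau}). We write
$f\asymp g$ if $f/g$ lies between positive constants independent of $(x,t)$.
Then
\[
|T_I|\asymp\exp\sum_{j\in I}\lambda_j,\qquad \lambda_j=2\eta_jx+4\kappa_jt.
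\]
Order the exponents with $j\in S$ as $\lambda_{(1)}\ge\lambda_{(2)}\ge\cdots$,
and let $G_k=\lambda_{(k)}-\lambda_{(k+1)}$. Among the terms of $\tau_k$, one
has exponent $\lambda_{(1)}+\dots+\lambda_{(k)}$, and every other exponent is
smaller by at least $G_k$. For $1\le k<|S|$ it follows that
\begin{equation}\label{dom}
|\tau_k|\ge(1-Ce^{-G_k})\,\sigma_k,\qquad
\sigma_{k+1}\sigma_{k-1}\asymp e^{-G_k}\sigma_k^2.
\end{equation}
For $k=0$ and $k=|S|$ there is only one term, so $|\tau_k|=\sigma_k$.

\medskip
\noindent\textbf{Proof of Theorem \ref{T1}.}
Fix the sign of $t$.

\emph{The individual waves.} For $j\in S_L$ we have
$\lambda_j=\beta_Lt+2\eta_jy$, where $y=x-V_Lt$. These $\eta_j$ are distinct,
because $L$ is not vertical. Each gap $G_k$ of the set $S_L$ therefore depends
only on $y$, and is at least $\alpha|y|$ for some $\alpha>0$. By (\ref{dom}),
there is a $Y$ such that
\begin{equation}\label{tail}
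|\tau_k^L|\ge\tfrac12\sigma_k^L\quad(0\le k\le|S_L|),\qquad
|\rho_L^\pm|\asymp e^{-G_n}\le e^{-\alpha|y|}\qquad\text{for }|y|\ge Y.
\end{equation}

\emph{Inside a sector.} Put $U=U_L^\pm$ and $D=U_L^\mp$. On the ray $x=V_Lt$,
the quantity $(\lambda_j-\beta_Lt)/|t|$ is a constant. It is positive for
$j\in U$, zero for $j\in S_L$, and negative for $j\in D$. We can thus choose
$\delta,b>0$ so that the sectors $|x-V_Lt|\le\delta|t|$, $t\ne0$, are disjoint,
and in the sector of $L$,
\begin{equation}\label{sep}
\lambda_u-\lambda_j\ge b|t|,\qquad \lambda_j-\lambda_l\ge b|t|
\qquad(u\in U,\ j\in S_L,\ l\in D).
\end{equation}
Call an index set $I$ \emph{principal} if $U\subset I\subset U\cup S_L$. For
$j\in S_L$, the definitions (\ref{tau}) and (\ref{shift}) give
\[
\mu_j\prod_{u\in U}(z_j-z_u)^2=\mu_j^L.
\]
Hence $T_{U\cup J}=T_UT_J^L$ for $J\subset S_L$. The principal terms of
$\tau_{N+s}$ therefore add up to $T_U\tau_{n+s}^L$, for $s=0,\pm1$.

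Let $I$ be a nonprincipal set with $|I|=N+s$. Since $1\le n<|S_L|$, we have
$|U|\le|I|\le|U|+|S_L|$. If $I$ misses an index of $U$, then it contains an
index outside $U$, and we exchange the two. Otherwise $I$ contains an index of
$D$ and misses an index of $S_L$, and we exchange those. By (\ref{sep}), each
exchange raises the exponent of $T_I$ by at least $b|t|$. After finitely many
exchanges the set is principal. This proves
\begin{equation}\label{term}
|T_I|\le Ce^{-b|t|}|T_U|\,\sigma_{n+s}^L,
\end{equation}
and consequently
\begin{equation}\label{factor}
\tau_{N+s}=T_U\big[\tau_{n+s}^L+O(e^{-b|t|})\,\sigma_{n+s}^L\big],
\qquad s=0,\pm1.
\end{equation}

Suppose that $d=d_L^\pm\ge e^{-\varepsilon|t|}$, with $\varepsilon\le b/4$.
Then $\tau_N=T_U\tau_n^L[1+O(e^{-b|t|}/d)]$, which is nonzero for large $|t|$.
Substituting (\ref{factor}) into (\ref{qtau}) and using (\ref{dom}), we get
\[
|q-q_L^\pm|\le\frac{Ce^{-b|t|}}{d}\,\frac{\sigma_{n+1}^L}{|\tau_n^L|},\qquad
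|\rho-\rho_L^\pm|\le\frac{Ce^{-b|t|}}{d}\,
\frac{\sigma_{n+1}^L\sigma_{n-1}^L}{|\tau_n^L|^2}
=O\Big(\frac{e^{-b|t|}}{d^3}\Big).
\]
The first inequality gives (\ref{resq}). For a simple line, $\tau_2^L$ has one
term, so $\sigma_2^L/|\tau_1^L|=|q_L^\pm|/2$. The second inequality gives
(\ref{res}) in this sector, because by (\ref{tail}) the other waves contribute
$O(e^{-\alpha\delta|t|})$.

\emph{Outside the sectors.} Consider the gap $G_N(x,t)$ of the full index set.
It is continuous and positively homogeneous of degree one. It vanishes exactly
when, for some number $\lambda$, fewer than $N$ of the $\lambda_j$ exceed
$\lambda$ and fewer than $N$ are below it. For $(x,t)\ne(0,0)$, this means that
$2x\eta+4t\kappa=\lambda$ is a halving line. So $G_N$ vanishes only on the
lines $x=V_Lt$.

By compactness of the unit circle, $G_N\ge b'(|x|+|t|)$ outside the sectors,
for some $b'>0$. For large $|t|$, (\ref{dom}) now shows that $\tau_N\ne0$ and
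$|\rho|\le Ce^{-b'|t|}$ there. In the same region, every $\rho_L^\pm$ is
$O(e^{-\alpha\delta|t|})$. Parts 1 and 2 follow with
$\varepsilon=\min(b/4,b',\alpha,\alpha\delta)$.

\emph{Velocities.} If $V$ differs from every $V_L$, then parts 1 and 2 give
$\rho(Vt+y,t)\to0$ for each $y$. On the line $x=V_Lt+Y$, however, (\ref{tail})
bounds $|\rho_L^\pm|$ below by a positive constant independent of $t$, while
the other waves tend to zero. By (\ref{res}), $V_L$ is a wave velocity. $\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{T2}.}
We use the standard duality between points and lines. Let
$\ell_j(V)=2V\eta_j+4\kappa_j$, and let $I(V)$ be the set of indices of the $N$
largest of these values. This set is well defined and locally constant except
at the numbers $V_L$. Just before $V_L$, it consists of $U_L^+$ and the $n_L^+$
indices of $S_L$ with smallest $\eta_j$. Just after $V_L$, those indices are
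replaced by the $n_L^+$ indices of $S_L$ with largest $\eta_j$. Thus $I(V)$
changes exactly $W$ times.

We need the following observation.
\begin{itemize}
\item[$(*)$] Let $2m$ real affine functions be given. Suppose the set of the
$m$ largest is well defined at each of $V_0<\dots<V_s$ and differs at
consecutive points. Then $s\le h_m$.
\end{itemize}
To see this, perturb the coefficients so that the corresponding points are
distinct and no three are collinear. A small perturbation preserves the sets at
$V_0,\dots,V_s$. Each interval $(V_{k-1},V_k)$ then contains the velocity of a
halving line of the perturbed points. This proves $(*)$. In particular,
$W\le h_N$ for every $N$-soliton.

\emph{Part 1.} This is a form of Lov\'asz's lemma \cite{Lovasz}. The number of
indices in $I(V)$ with $\eta_j>0$ is $0$ for large negative $V$ and $N$ for
large positive $V$. At a simple halving line, one index is replaced by an index
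with larger $\eta$. The number increases by one if the line is ordinary, and
does not change if it is anomalous. So exactly $N$ lines are ordinary.

\emph{Part 2.} Take $2N$ points, no three collinear, with $h_N$ halving lines.
Rotate and translate them so that the $\eta_j$ are distinct and nonzero, with
$N$ of each sign. The numbers $z_j=\kappa_j/(2\eta_j)+i\eta_j$ are admissible
eigenvalues for Eq.~(\ref{RST}), and they give $W=h_N$.

Now fix the $\eta_j$ and vary $(\kappa_j)\in\mathbb R^{2N}$. For
$\kappa_j=\eta_j^2$ the points are in convex position, and $W=N$. Collinearity
of a triple defines a hyperplane in $\mathbb R^{2N}$, and different triples
define different hyperplanes. We can therefore join the two configurations by a
polygonal path that crosses these hyperplanes one at a time. Off the
hyperplanes, $W$ is locally constant.

At a crossing, only the three pairs in the collinear triple can change their
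halving status. Suppose that $k$ other points lie above the common line. When
the middle point is slightly above the segment joining the other two, the three
pairs have $k$, $k$ and $k+1$ points above their lines. When it is slightly
below, the numbers are $k+1$, $k+1$ and $k$. A pair is halving exactly when its
number is $N-1$, so $W$ changes by at most one. Every value from $N$ to $h_N$
thus occurs at a configuration with no collinear triple, and hence on an open
set.

\emph{Part 3.} The symmetry $\zeta\mapsto-\zeta^*$ acts on the points
(\ref{points}) as the reflection $\kappa\mapsto-\kappa$. The symmetry
$\zeta\mapsto-\zeta$ acts as the reflection $\eta\mapsto-\eta$. For $N=1$ we
have $W=h_1=1$. Let $N\ge2$ and $m=\lfloor N/2\rfloor$. It suffices to prove
\begin{equation}\label{two}
\max W\ge2h_m\qquad\text{and}\qquad h_N\le64\,h_m.
\end{equation}

For the first inequality we use a mirror-symmetric version of the cross
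construction in \cite{KY}. Take $2m$ points $(s_j,u_j)$, no three collinear,
with $h_m$ halving lines. We may assume that the $s_j$ are distinct and
nonzero, with $m$ of each sign. For $\theta>0$, let
\[
\mathcal A=\{(s_j,\ s_j+\theta u_j):1\le j\le2m\},
\]
and let $\mathcal A'$ be its image under the required reflection. The set
$\mathcal A$ is an affine image of the original set, so it has $h_m$ halving
lines.

As $\theta\to0$, all these lines tend to the diagonal $\kappa=\eta$. Meanwhile
the points of $\mathcal A'$ tend to nonzero points of the other diagonal, with
$m$ on each side of $\kappa=\eta$. For small $\theta$, each halving line of
$\mathcal A$ is therefore a simple halving line of $\mathcal A\cup\mathcal A'$.
By symmetry, so is each halving line of $\mathcal A'$.

If $N$ is odd, add the two points $(\pm1,0)$. This pair is invariant under both
reflections, and for small $\theta$ it is separated by all $2h_m$ lines. The
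resulting set has the required symmetry, and has $N$ points on each side of
$\eta=0$. It yields an $N$-soliton with $W\ge2h_m$.

For the second inequality we count changes of rank, in the spirit of \cite{EW}.
Take $2N$ points, no three collinear, with $h_N$ halving lines. Perturb them so
that the graphs of the $\ell_j$ have $N(2N-1)$ crossings, all at different
values of $V$. Each crossing exchanges two adjacent ranks. Exactly $h_N$
crossings exchange the ranks $N$ and $N+1$, and we call them \emph{middle}
crossings.

Going from left to right, divide the middle crossings into consecutive blocks.
Make each block as long as possible, subject to its involving at most $m+1$
indices. Enclose the blocks in disjoint bounded intervals whose endpoints are
not crossings.

Consider a block, and let $B$ be the set of indices that it involves. On its
interval, no index outside $B$ enters or leaves $I(V)$. Hence $I(V)\cap B$
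indexes the $k$ largest of the functions $\ell_j$, $j\in B$, for a fixed $k$
with $1\le k<|B|$. Both $k$ and $|B|-k$ are at most $m$. Adjoin $m-k$ constant
functions lying above all of these on the interval, and $m-|B|+k$ lying below.
By $(*)$, the block has at most $h_m$ middle crossings.

Every block except the last involves at least $m$ indices, since otherwise the
next middle crossing could be added. Suppose one of these indices has rank $k$
at the start of the interval. It passes between the ranks $N$ and $N+1$, so it
takes part in at least $|k-N-\frac12|+\frac12$ crossings in the interval. This
expression takes each positive integer value at most twice, and each crossing
involves two indices. The number of crossings in the interval is thus at least
\[
\frac12\sum_{k=1}^m\Big\lceil\frac k2\Big\rceil\ge\frac{m(m+1)}8.
\]
The total number of crossings is $N(2N-1)\le(2m+1)(4m+1)<8m(m+1)$. Fewer than
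$64$ blocks can therefore precede the last one. This proves (\ref{two}). $\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{T3}.}
By Theorem~\ref{T1}, we need only consider the strip $|x-V_Lt|\le Y$. There
$\Re\Phi$ is bounded, so $\sigma_1^L\asymp|\mu_j^L|$. By (\ref{term}),
\[
\frac{\tau_N}{T_U\mu_j^L}=1-e^\Phi+E,
\]
where $E$ is a finite sum of exponentials of affine functions of $(x,t)$, each
of size $O(e^{-b|t|})$. Differentiation multiplies each term by a constant, so
the first derivatives of $E$ are also $O(e^{-b|t|})$.

If $\gamma_L\ne0$, then (\ref{gamma}) shows that $(x,t)\mapsto\Phi$ is a real
affine bijection from $\mathbb R^2$ onto $\mathbb C$. We use $\Phi$ as the
coordinate. For large $|t|$, we have $\tau_N=0$ exactly when
\[
\Phi=2\pi i\nu+\operatorname{Log}(1+E)\qquad\text{for some }\nu\in\mathbb Z.
\]
Every such zero lies within $O(e^{-b|t|})$ of a point $2\pi i\nu$. Conversely,
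take closed discs of a small fixed radius about these points, contained in the
strip. For large $\pm t$, the right side maps the corresponding disc into
itself and is a contraction. Each such disc thus contains exactly one zero.

At this zero, the real differential of $1-e^\Phi+E$ with respect to $\Phi$ is
close to minus the identity, and is invertible. Moreover, (\ref{factor}) gives
$\tau_{N+1}=T_U\tau_2^L[1+O(e^{-b|t|})]\ne0$. This proves part 1.

If $\gamma_L=0$, then $\Phi$ depends only on $x-V_Lt$. If $q_L^\pm$ is also
nonsingular, then $|1-e^\Phi|$ has a positive minimum on the strip. Hence
$\tau_N\ne0$ there for large $\pm t$, which is part 2. Summing over the halving
lines gives (\ref{rate}). $\Box$

\medskip
We close this section with two consequences. First, each wave has the same
eigenvalues and velocity at $t=-\infty$ as at $t=+\infty$. For a simple line,
the interaction multiplies $w_j^-$ and $w_l^-$ by $R_L(z_j)^2$ and
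$R_L(z_l)^2$. The center of the wave, where $\Re\Phi=0$, is therefore displaced
by
\[
\frac{1}{\eta_j-\eta_l}\,\ln\Big|\frac{R_L(z_l)}{R_L(z_j)}\Big|.
\]
Second, when all halving lines are simple, the changes in
$\sum_{j\in I(V)}z_j$ telescope to give
\[
\sum_L(z_j-z_l)=\sum_{k=1}^N(\zeta_k-\bar\zeta_k).
\]
At nonsingular times, (\ref{simple}) gives $\int\rho_L^\pm\,dx=-2i(z_j-z_l)$.
Each wave, including each anomalous one, thus carries a nonzero part of the
total $-2i\sum_k(\zeta_k-\bar\zeta_k)$.

\section{Long-time dynamics in the reverse-space NLS equation}

For Eq.~(\ref{RS}), the points are symmetric about the horizontal axis. The
moving waves come in pairs with parameters $(V,\beta)$ and $(-V,-\beta)$, so
when one grows, its partner decays. The horizontal axis is a halving line
exactly when it contains one of the points. A stationary wave is thus present
if and only if some eigenvalue is purely imaginary.

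This determines $W$ for all the two-soliton configurations listed in
\cite{Yang}. Four imaginary eigenvalues give four collinear points, and $W=1$.
Four non-imaginary eigenvalues give a trapezoid, and $W=2$. In the mixed case,
let
\[
\zeta_{1,2}=\pm\xi+i\eta,\qquad\bar\zeta_1=-is_1,\qquad\bar\zeta_2=-is_2,
\qquad \xi,\eta>0,\quad 0<s_1<s_2.
\]
The point $(-s_1,0)$ lies inside the triangle formed by the other three, and
the halving lines join it to the three vertices. Hence $W=3$ for all such
parameters. The same holds with the two half planes interchanged.

The two ordinary waves share the eigenvalue $\bar\zeta_1$, and have
\[
V=\pm\frac{4\xi\eta}{\eta+s_1},\qquad\beta=-2s_1V.
\]
The third wave is stationary and anomalous. It pairs $\bar\zeta_1$ with
$\bar\zeta_2$, and collapses with asymptotic period $\pi/[2(s_2^2-s_1^2)]$.

The bottom row of Fig.~2 in \cite{Yang} has $\xi=0.3$, $\eta=1.2$, $s_1=0.4$
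and $s_2=1$. The moving waves then have $(V,\beta)=\pm(0.9,-0.72)$, in
agreement with the decay on the right and growth on the left described there.
The central wave is the one-soliton formula with both eigenvalues in the same
half plane. Yang observed that this formula is spatially unbounded and is not a
soliton. Theorem~\ref{T1} shows that it nevertheless describes a localized
multi-soliton throughout a sector of the $(x,t)$ plane.

\section{Long-time dynamics in the reverse-time NLS equation}

For Eq.~(\ref{RT}), the points are $(\pm\eta_k,\kappa_k)$, $1\le k\le N$. The
moving waves come in pairs with parameters $(V,\beta)$ and $(-V,\beta)$.

A fundamental soliton of this equation pairs $\zeta_k$ with $-\zeta_k$, and so
corresponds to a horizontal line. Since halving lines are never parallel, at
most one wave can have this form, however large $N$ is. If the $\kappa_k$ are
distinct, there is one such wave for odd $N$, belonging to the median
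$\kappa_k$, and none for even $N$. This explains why multi-solitons of
Eq.~(\ref{RT}) move although its fundamental solitons do not.

For $N=2$ and $\kappa_1\ne\kappa_2$, the halving lines are the diagonals of a
trapezoid. They pair $\zeta_1$ with $-\zeta_2$, and $\zeta_2$ with $-\zeta_1$.
The two waves have
\[
V=\pm\frac{2(\kappa_1-\kappa_2)}{\eta_1+\eta_2},\qquad
\beta=\frac{8\eta_1\eta_2\Re(\zeta_1+\zeta_2)}{\eta_1+\eta_2},\qquad
|\gamma|=4|\zeta_1+\zeta_2|^2\,\frac{|\eta_1-\eta_2|}{\eta_1+\eta_2}.
\]
For Fig.~4 of \cite{Yang}, where $\zeta_1=0.1+i$ and $\zeta_2=-0.2+1.5i$, these
values are $V=\pm0.64$, $\beta=-0.48$ and $|\gamma|=5.008$. That solution is
thus asymptotically a superposition of two fundamental solitons of the coupled
system, with the eigenvalues paired crosswise.

Anomalous waves first occur for $N=3$. The eigenvalues $\zeta_1=3i$,
$\zeta_2=\frac12+i$ and $\zeta_3=1+3i$ give the points $(\pm3,0)$, $(\pm1,1)$
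and $(\pm3,6)$. The halving lines are $\kappa=1$, the lines joining $(-1,1)$ to
$(3,6)$ and to $(-3,0)$, and the mirror images of the last two. This
three-soliton has five waves. Three are ordinary, with velocities $0$ and
$\pm5/2$, and two are anomalous, with velocities $\pm1$.

\section{Long-time dynamics in the reverse-space-time NLS equation}

For Eq.~(\ref{RST}), the points have no imposed symmetry. On an open dense set
of eigenvalues, no three points are collinear and no sum $\eta_j+\eta_l$
vanishes. There Theorem~\ref{T3} applies to every halving line. The late
collapses form exactly $W$ trains, so the number of waves can be read from the
singularities of $q$ alone.

For $N=2$ with no collinear triple, $W=2$ if the four points are in convex
position, and $W=3$ otherwise. Both cases occur on open sets. Fig.~6 of
\cite{Yang} corresponds to the points
\[
(0.9,-0.54),\quad(0.9,0.72),\quad(-0.4,0.16),\quad(-0.6,-0.36).
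\]
They are in convex position, and the diagonals give the velocities $14/13$ and
$-1.44$ of the two fundamental solitons considered there. The superposition of
exactly two solitons seen in that example is a consequence of convexity, and it
fails in the other open set.

For general $N$, Pach and Solymosi \cite{PS} proved that $2N$ points with no
three collinear have exactly $N$ halving lines if and only if they can be
matched by $N$ pairwise crossing segments. By Theorems \ref{T1} and \ref{T2},
this is also the criterion for such an $N$-soliton to resolve into $N$
fundamental solitons and nothing else. At the other extreme, a three-soliton
can produce $6$ waves, and a seven-soliton can produce $22$.

\section{Summary and discussion}

We have resolved the $N$-solitons of Eqs.~(\ref{RS})--(\ref{RST}) into explicit
waves, one for each halving line of the points $(\Im\zeta,\Im\zeta^2)$. The
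slope of a line gives the velocity of its wave, and the intercept gives the
growth rate. For a simple line, its two eigenvalues give the collapse
frequency. The familiar bound $W\le N$ of the local NLS equation comes from the
central symmetry of its point set. The nonlocal reductions impose a mirror
symmetry or none, and the maximal number of waves is then of the order of
$h_N$, which is superlinear in $N$.

Some questions are not settled here. Theorem~\ref{T1} covers halving lines
through three or more points, but we have not counted the collapses inside the
corresponding waves. Nor have we counted them on a simple line with
$\gamma_L=0$ and a singular limiting profile. Multiple eigenvalues, as in
\cite{YC}, introduce polynomial factors into the tau function and need a
separate analysis. Finally, the exact growth of $h_N$ is an open problem. By
Theorem~\ref{T2}, it is equivalent to the problem of how many waves a nonlocal
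$N$-soliton can produce.

\end{document}
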